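\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Convex and trimmed improvements of the\\ exchangeable Markov inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The exchangeable and uniformly-randomized Markov inequality of Ramdas and Manole bounds the probability that a running average of nonnegative exchangeable variables ever reaches a fixed level. We show that it is the linear case of a sharp inequality that holds for every convex function. Simultaneously over all times and all truncation levels, the truncated partial sums are no more likely to cross a concave boundary than a Poisson process with the same mean. Only a first moment is assumed. In particular, dropping the $k$ largest terms from each running sum turns Markov's bound into one that decays exponentially in $k$. Dropping a single term makes the running maximum integrable, with best constant $e-1$. We obtain e-values that permit any data-dependent number of sample splits, and confidence sequences for the mean of unbounded nonnegative data.
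\end{abstract}

\section{Introduction}

Let $X_1,X_2,\dots$ be nonnegative, integrable and exchangeable random variables. The length $n$ of the sequence may be finite or infinite; if $n=\infty$, then ``$t\leq n$'' means every $t\geq1$. Write $\bar X_t=(X_1+\dots+X_t)/t$. Let $\bar X$ denote $\bar X_n$ if $n<\infty$, and the almost sure limit of $\bar X_t$ otherwise. Thus $\bar X$ is the mean of the distribution for i.i.d.\ data, and the population mean when a finite population is sampled without replacement until it is exhausted. Throughout, $U$ is uniform on $[0,1]$ and independent of everything else.

Markov's inequality says that $P(X_1\geq1/a)\leq a\,\EE[X_1]$ for $a>0$. \citet{RM} strengthen it in two ways. Their exchangeable Markov inequality (EMI), first noted by \citet{MR}, replaces $X_1$ by all the running averages. Their uniformly-randomized Markov inequality (UMI) lowers the threshold to $U/a$. Both are contained in their exchangeable and uniformly-randomized Markov inequality (EUMI),
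\begin{equation}\label{eq:eumi}
P\big(X_1\geq U/a\ \text{ or }\ \exists t\leq n:\ \bar X_t\geq 1/a\big)\leq a\,\EE[X_1].
\end{equation}
Signed variables are handled by taking absolute values.

This inequality has two limitations. As its authors point out, it expresses no concentration of measure. It is also only of weak type: $\sup_t\bar X_t$ need not be integrable, even for i.i.d.\ data \citep{Burkholder}. We give a sharp inequality that contains \eqref{eq:eumi}, followed by two consequences that address these limitations with no further assumption.

\subsection{The convex exchangeable Markov inequality (CEMI)}

Let $u:[0,\infty)\to[0,\infty)$ be convex with $u(0)=0$, and let $\Gamma_1<\Gamma_2<\cdots$ be the arrival times of a Poisson process of rate one. Define
\begin{equation}\label{eq:def}
R_t=\sup_{c>0}\ \frac ct\; u\left(\sum_{i=1}^t\min\Big(\frac{X_i}c,1\Big)\right),
\qquad
\Psi_u(m)=P\big(\exists j\geq1:\ \Gamma_j\leq m\,u(j)\big).
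\end{equation}
The statistic $R_t$ truncates the data at level $c$, measures their sum in units of $c$, and then chooses $c$ in hindsight.

\begin{theorem}[Convex Exchangeable Markov Inequality]\label{thm:main}
For every such $u$ and every $n\leq\infty$,
\begin{equation}\label{eq:main}
P\big(u(1)X_1\geq U\ \text{ or }\ \exists t\leq n:\ R_t\geq1\big)\leq\EE\big[\Psi_u(\bar X)\big].
\end{equation}
The function $\Psi_u$ cannot be lowered at any point. Indeed, let $m>0$ and $n=\infty$, and let the $X_i$ be i.i.d., equal to $K$ with probability $m/K$ and to $0$ otherwise. Then $P(\exists t:R_t\geq1)\to\Psi_u(m)$ as $K\to\infty$.
\end{theorem}

For $u(y)=ay$ we have $R_t=a\bar X_t$ and $\Psi_u(m)=\min(am,1)$ (see \eqref{eq:psi} below). So the linear case of \eqref{eq:main} gives the EUMI, and with it the EMI and the UMI.

The inequality is proved in Section~\ref{sec:proof}. Its sharpness can be seen now. Let $T_j$ be the index of the $j$-th nonzero observation. Choosing $c=K$ gives $R_{T_j}\geq Ku(j)/T_j$, and $(T_j/K)_{j\leq J}$ converges in law to $(\Gamma_j/m)_{j\leq J}$ for every $J$. The lower limit of the crossing probability is therefore at least $P(\exists j\leq J:\Gamma_j<m\,u(j))$, which increases to $\Psi_u(m)$. The matching upper bound is \eqref{eq:main}.

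\subsection{The trimmed exchangeable Markov inequality (TEMI)}

For real $k\geq0$, define the trimmed sum
\[
S_t^{(k)}=\max_{c\geq0}\Big\{\sum_{i=1}^t\min(X_i,c)-kc\Big\}.
\]
The expression in braces is concave in $c$, with right derivative $\#\{i\leq t:X_i>c\}-k$. Hence, for integer $k$, $S_t^{(k)}$ is the sum of $X_1,\dots,X_t$ after the $k$ largest terms are deleted. For other $k$ it interpolates linearly.

Let $V_j$ be the sum of the first $j$ terms of an i.i.d.\ uniform sequence on $[0,1]$, with $V_0=0$, and let $\nu_k=\min\{j:V_j>k\}$. Put
\begin{equation}\label{eq:psi}
\psi_k(m)=\EE\big[\min(m,1)^{\nu_k}\big].
\end{equation}
For $m\leq1$, the first two integer cases are $\psi_0(m)=m$ and $\psi_1(m)=1-(1-m)e^m$.

\begin{theorem}[Trimmed Exchangeable Markov Inequality]\label{thm:trim}
If $u(y)=a(y-k)_+$ with $a>0$ and $k\geq0$, then $R_t=aS_t^{(k)}/t$ and $\Psi_u(m)=\psi_k(am)$. Consequently,
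\begin{equation}\label{eq:trim}
P\big(\exists t\leq n:\ S_t^{(k)}/t\geq1/a\big)\leq\EE\big[\psi_k(a\bar X)\big],
\end{equation}
and $\psi_k$ cannot be lowered at any point. For $0\leq m<1$,
\begin{equation}\label{eq:tails}
\psi_k(m)\leq\min\big\{m^{\lfloor k\rfloor+1},\ e^{-2k(1-m)}\big\}.
\end{equation}
\end{theorem}

The EMI is the case $k=0$. For $k>0$ concentration appears. If the data are i.i.d.\ with mean $\mu>0$, then for $0<\epsilon<1$,
\[
P\big(\exists t\geq1:\ (1-\epsilon)S_t^{(k)}/t\geq\mu\big)\leq e^{-2k\epsilon},
\]
however heavy their tails. Deleting $k$ terms does not change the limit $\mu$ of the averages.

\begin{remark}[All amounts of trimming at once]
Given any bounded function $a(k)\geq0$, take $u(y)=\sup_ka(k)(y-k)_+$. Then $R_t=\sup_ka(k)S_t^{(k)}/t$. Theorem~\ref{thm:main} thus also gives the sharp bound when $k$ is chosen after seeing the data, with no union bound over $k$.
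\end{remark}

\subsection{The strong-type exchangeable Markov inequality (SEMI)}

For $k\geq1$ we have $\nu_k\geq2$, and we set $C_k=\EE[\nu_k/(\nu_k-1)]$.

\begin{theorem}[Strong-type Exchangeable Markov Inequality]\label{thm:strong}
For $k\geq1$ and $2\leq n\leq\infty$,
\begin{equation}\label{eq:strong}
\EE\left[\sup_{2\leq t\leq n}\frac{S_t^{(k)}}{t-1}\right]\leq C_k\,\EE[X_1].
\end{equation}
Here $C_1=e-1$, $C_k\leq1+1/\lfloor k\rfloor$, and $k(C_k-1)\to1/2$ as $k\to\infty$. For $n=\infty$ the constant is optimal, even for i.i.d.\ data and with $t$ in place of $t-1$. For $k<1$ no finite constant works.
\end{theorem}

For $k=1$, the ratio in \eqref{eq:strong} is the average of the first $t$ observations with the largest one left out. Applying the UMI to the supremum gives
\begin{equation}\label{eq:full}
P\left(\exists\, 2\leq t\leq n:\ \frac{X_1+\dots+X_t-\max_{i\leq t}X_i}{t-1}\geq(e-1)\frac Ua\right)\leq a\,\EE[X_1].
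\end{equation}
Here the randomized threshold is used at every time, whereas \eqref{eq:eumi} uses it only at $t=1$. Without the deletion, no constant can take the place of $e-1$. This is because $P(M>U/a)/a\to\EE[M]$ as $a\downarrow0$ for any $M\geq0$, and $\EE[\sup_t\bar X_t]/\EE[X_1]$ is unbounded.

\subsection{Contributions and paper outline}

The closest earlier result is \eqref{eq:eumi}, which \citet{GWR} use to combine exchangeable p-values. Its nonrandomized part is also a case of the maximal ergodic theorem, and is closely related to the ballot theorems of \citet{Takacs}. To our knowledge, the nonlinear cases of Theorem~\ref{thm:main} are new, as are Theorem~\ref{thm:trim} for $k>0$ and Theorem~\ref{thm:strong}.

That light trimming tames heavy tails is classical; see \citet{Mori} for strong laws and \citet{BGK} for tail bounds in the St.~Petersburg game. The function $\psi_k$ is classical too: $\psi_k(m)$ is the probability of waiting longer than $k$ in an M/D/1 queue with load $m$, and \eqref{eq:psi} is the Pollaczek--Khinchine formula \citep{Asmussen}. Binomial and Poisson comparisons in the style of \citet{Bentkus}, and their time-uniform versions \citep{KZ}, use a bound on the summands that is fixed in advance. For independent nonnegative variables at a fixed sample size, \citet{VT} recently proved the validity of Gaffke's test, and \citet{Ming} proved a maximal inequality over the degrees of the elementary symmetric means. Those two results need no bound on the data, but they are not uniform in time.

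Our proof uses elementary symmetric polynomials as well. Their coefficients come from the Gon\v{c}arov polynomials, whose link with order statistics is well known \citep{KY}. The reduction to vectors with equal nonzero entries adapts an argument of \citet{Hoeffding}. It is carried out on a positivity region resembling that of \citet{Shearer}.

Section~\ref{sec:poly} attaches a symmetric polynomial to $u$ and establishes this reduction. Section~\ref{sec:proof} proves the CEMI by running the sequence backwards, and Section~\ref{sec:trim} derives the TEMI and the SEMI. Section~\ref{sec:apps} gives statistical applications, and Section~\ref{sec:disc} discusses the assumptions. Two computations are deferred to the appendices.

\section{A symmetric polynomial for each convex boundary}\label{sec:poly}

\subsection{Gon\v{c}arov polynomials}

Write $u_l=u(l)$. Convexity implies that $u_l$ and $u_l/l$ are nondecreasing. Define
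\[
p_0=1,\qquad p_l(s)=\int_{u_l}^sp_{l-1}(v)\,dv\quad(l\geq1).
\]
By induction, for $s\geq u_l$ the number $p_l(s)$ is the volume of the set of $0<s_1<\dots<s_l<s$ with $s_j>u_j$ for all $j$. Hence, for $l\geq1$,
\begin{equation}\label{eq:sign}
p_l>0\ \text{ on }(u_l,\infty),\qquad p_l(u_l)=0,\qquad p_l<0\ \text{ on }[u_{l-1},u_l).
\end{equation}

Let $e_j(y)$ be the $j$-th elementary symmetric polynomial of a finite vector $y$, with $e_0=1$, and set
\[
F(y)=\sum_{j\geq0}j!\,p_j(0)\,e_j(y).
\]
This function is symmetric and multi-affine, that is, affine in each coordinate separately. It does not change when zeros are appended to $y$. It equals $1$ at the empty vector, and $1-u_1y$ at a vector with one entry $y$.

Call a nonnegative vector \emph{flat} if its nonzero entries are all equal. Up to order and zeros, it is then $r\one_l=(r,\dots,r)$, with $l\geq0$ entries. Write $(l)_j=l(l-1)\cdots(l-j+1)$. Taylor's formula and $p_l'=p_{l-1}$ give
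\begin{equation}\label{eq:flat}
f_l(r):=F(r\one_l)=\sum_{j=0}^lp_j(0)(l)_jr^j=l!\,r^lp_l(1/r),\qquad r>0.
\end{equation}

\begin{lemma}\label{lem:limit}
Suppose that $u(y)\leq dy$ for all $y$, and that $0<md<1$. Then $f_l(m/l)\to1-\Psi_u(m)$ as $l\to\infty$.
\end{lemma}

\begin{proof}
Let $U_{1:l}<\dots<U_{l:l}$ be uniform order statistics. Since $l/m\geq u_l$, the volume formula gives
\[
1-f_l(m/l)=P(\exists j\leq l:\ lU_{j:l}\leq mu_j).
\]
For fixed $J$, the vector $(lU_{j:l})_{j\leq J}$ converges in law to $(\Gamma_j)_{j\leq J}$, which has a density. With $\theta=md<1$, Chernoff's bound for binomial and Poisson variables yields
\begin{equation}\label{eq:chernoff}
P(lU_{j:l}\leq\theta j)\leq(\theta e^{1-\theta})^j,\qquad P(\Gamma_j\leq\theta j)\leq(\theta e^{1-\theta})^j.
\end{equation}
So the indices $j>J$ contribute an amount that tends to zero as $J\to\infty$, uniformly in $l$.
\end{proof}

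\subsection{Linear boundaries and concavity}

For $u(y)=a(y-k)_+$, the polynomial $F$ is explicit. Let $w_j=P(\nu_k=j)$ and
\[
H_k(y)=1-\sum_{j\geq1}j!\,w_j\,e_j(y).
\]

\begin{lemma}\label{lem:line}
Let $k\geq0$.
\begin{enumerate}
\item[(a)] For $s>0$ and integers $l\geq0$, we have $H_k(s^{-1}\one_l)=(s+k-l)\,G(l,s)$, where $G(l,s)$ is positive and nondecreasing in $l$.
\item[(b)] If $u(y)=a(y-k)_+$ with $a>0$, then $F(y)=H_k(ay)$.
\item[(c)] If $y$ is nonnegative and $\sum_i\min(y_i,c)-kc>1$ for some $c>0$, then $H_k(y)<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is a computation, given in Appendix~\ref{app:line}.

For (b), we may take $a=1$ by scaling. The polynomials
\[
\pi_l(s)=\frac{s^l}{l!}H_k(s^{-1}\one_l)=\frac{s^l}{l!}-\sum_{j=1}^lw_j\frac{s^{l-j}}{(l-j)!}
\]
satisfy $\pi_0=1$ and $\pi_l'=\pi_{l-1}$. If $1\leq l\leq k$, then $\pi_l(0)=-w_l=0$. If $l>k$, then $\pi_l(l-k)=0$ by (a). Thus $\pi_l=p_l$ for all $l$, and $p_j(0)=-w_j$ for $j\geq1$.

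For (c), let $z_i=\min(y_i,c)$ and $s=1/c$. Let $B$ be a sum of independent Bernoulli variables with means $z_i/c$. Then $\EE[(B)_j]=j!\,e_j(z)/c^j$, and $\EE[B]>s+k$ by assumption. Since $H_k$ is nonincreasing in each coordinate on nonnegative vectors, part (a) gives
\[
H_k(y)\leq H_k(z)=\EE\big[(s+k-B)\,G(B,s)\big]\leq(s+k-\EE[B])\,\EE[G(B,s)]<0.
\]
The middle inequality holds because $B$ and $G(B,s)$ have nonnegative covariance.
\end{proof}

For general convex $u$, the coefficients $p_j(0)$ with $j\geq1$ can take either sign. The following substitute for a sign condition is proved in Appendix~\ref{app:concave}.

\begin{lemma}\label{lem:concave}
Suppose $u_1>0$. Then $f_1$ is affine, and for $l\geq2$ the function $f_l$ is concave on $(0,1/u_{l-1}]$.
\end{lemma}

\subsection{Reduction to flat vectors}

Assume that $u_1>0$, so that $(u_l)$ is strictly increasing. Writing $y_I$ for the subvector indexed by $I$, define
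\[
D_t=\big\{y\in[0,\infty)^t:\ F(y_I)\geq0\text{ for all }I\subseteq\{1,\dots,t\}\big\}.
\]
This set is closed. It is also bounded, because singletons force $y_i\leq1/u_1$. For $l\geq1$ and $r>0$,
\begin{equation}\label{eq:flatD}
r\one_l\in D_l\ \Longrightarrow\ r\leq1/u_l,\qquad\text{with equality if also }F(r\one_l)=0.
\end{equation}
Indeed, if $r>1/u_l$, then $1/r\in[u_{j-1},u_j)$ for some $j\leq l$, and $F(r\one_j)<0$ by \eqref{eq:sign} and \eqref{eq:flat}. If $r<1/u_l$, the same formulas give $F(r\one_l)>0$.

\begin{lemma}[Reduction lemma]\label{lem:reduce}
Let $y\in D_t$.
\begin{enumerate}
\item[(a)] If all entries of $y$ are positive, then $F(y_I)>0$ for every proper subset $I$.
\item[(b)] For every symmetric multi-affine function $L$ on $\RR^t$, there is a flat $z\in D_t$ with $F(z)=F(y)$ and $L(z)\geq L(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are clear for $t=1$. Let $t\geq2$, and assume them in smaller dimensions.

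For (a), suppose that $F(y_I)=0$ for a proper subset $I$, necessarily nonempty, and pick $i\notin I$. Apply (b) to $y_I$ and the function $L(v)=F(v,y_i)$. By \eqref{eq:flatD}, this produces $z=u_l^{-1}\one_l$, for some $l\geq1$, such that $F(y_I,y_i)\leq F(z,y_i)$. The affine function $x\mapsto F(z,x)$ vanishes at $x=0$. At $x=1/u_l$ it equals $f_{l+1}(1/u_l)$, which is negative by \eqref{eq:sign}. It is therefore negative for all $x>0$. So $F(y_I,y_i)<0$, contradicting $y\in D_t$.

For (b), maximize $L$ over the compact set $\{v\in D_t:F(v)=F(y)\}$. If some maximizer has a zero entry, delete that entry and use the induction hypothesis. So assume that no maximizer has a zero entry. We show that every maximizer is flat.

Otherwise, by symmetry, there is a maximizer $v$ with $v_1>v_2>0$. Hold $v_3,\dots,v_t$ fixed, and use the coordinates $s=v_1+v_2$ and $q=v_1v_2$. These identify the pairs $v_1\geq v_2\geq0$ homeomorphically with the closure of
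\[
\Delta=\{(s,q):\ s>0,\ 0<q<s^2/4\}.
\]
Being symmetric and multi-affine, $F$ and $L$ are affine functions of $(s,q)$. Choose a line through our point along which $F$ is constant. Let $J$ be the component of its intersection with $\Delta$ that contains the point.

The points of $J$ whose vectors lie in $D_t$ form a closed subset of $J$. They also form an open subset, because $F$ is constant on $J$ and, by (a), all the other constraints are strict. Hence all of $J$ lies in $D_t$. Since $D_t$ is compact, $J$ is a bounded segment whose endpoints also lie in $D_t$.

The affine function $L$ has an interior maximum on $J$, so it is constant there, and both endpoints are maximizers. Neither can have $q=0$, so both lie on the parabola $q=s^2/4$. But a chord of this parabola lies above it, whereas $J\subset\Delta$ lies below it. This contradiction proves (b).
\end{proof}

\section{Proof of the convex exchangeable Markov inequality}\label{sec:proof}

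We follow the vector $(X_1,\dots,X_t)/t$ as $t$ decreases. We will show that no crossing occurs while it lies in $D_t$, and that $F$ bounds from below the probability that it never leaves these sets. We assume $u_1>0$ until the last step of the proof.

\subsection{No crossing inside the positivity region}

\begin{lemma}\label{lem:inside}
If $y\in D_t$, then $c\,u\big(\sum_i\min(y_i/c,1)\big)\leq1$ for every $c>0$.
\end{lemma}

\begin{proof}
Suppose this fails for some $c$. Take a supporting line of $u$ at the point $\sum_i\min(y_i/c,1)$. As $u$ is positive there and $u(0)=0$, the line has the form $x\mapsto a(x-k)$ with $a>0$ and $k\geq0$. Then
\[
\sum_i\min(ay_i,ac)-k\,ac>1,
\]
so $H_k(ay)<0$ by Lemma~\ref{lem:line}(c).

Lemma~\ref{lem:reduce}(b), with $L(v)=-H_k(av)$, gives a flat vector $r\one_l\in D_l$ with $H_k(ar\one_l)<0$. In particular $l\geq1$ and $r>0$. By \eqref{eq:flatD}, we have $1/(ar)\geq u_l/a\geq l-k$. Lemma~\ref{lem:line}(a) then gives $H_k(ar\one_l)\geq0$, a contradiction.
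\end{proof}

\subsection{One step backwards in time}

For $t\geq2$ and $y\in\RR^t$, let $y^{(i)}\in\RR^{t-1}$ be obtained by deleting $y_i$ and multiplying the other entries by $t/(t-1)$.

\begin{lemma}\label{lem:step}
Let $t\geq2$ and $y\in D_t$.
\begin{enumerate}
\item[(a)] If $y^{(i)}\notin D_{t-1}$, then $F(y^{(i)})\leq0$.
\item[(b)] $\frac1t\sum_{i=1}^tF(y^{(i)})\geq F(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use twice that, by convexity,
\begin{equation}\label{eq:gap}
u_{l-1}\leq\frac{l-1}l\,u_l\leq\frac{t-1}t\,u_l,\qquad1\leq l\leq t.
\end{equation}

For (a), let $z\in D_{t-1}$ be $y$ with its $i$-th entry deleted. Let $\rho$ be the largest number in $[1,t/(t-1)]$ with $\rho z\in D_{t-1}$; by assumption, $\rho<t/(t-1)$. Then $F(\rho z)=0$. Otherwise, Lemma~\ref{lem:reduce}(a), applied to the nonzero entries of $\rho z$, would show that all the constraints are strict, and $\rho$ could be increased.

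Write $y^{(i)}=\theta\rho z$, where $1<\theta\leq t/(t-1)$. Apply Lemma~\ref{lem:reduce}(b) to $\rho z$ and $L(v)=F(\theta v)$. Together with \eqref{eq:flatD}, it gives $F(y^{(i)})\leq f_l(\theta/u_l)$ for some $1\leq l\leq t-1$. By \eqref{eq:gap}, $u_l/\theta\in[u_{l-1},u_l)$. Hence $f_l(\theta/u_l)\leq0$ by \eqref{eq:sign}.

For (b), the difference of the two sides is symmetric and multi-affine in $y$. By Lemma~\ref{lem:reduce}(b), it suffices to consider flat $y$. The case $y=0$ is trivial, so let $y$ have $l\geq1$ entries equal to $c\in(0,1/u_l]$ and $t-l$ zeros. Put $r=ct/(t-1)$. From \eqref{eq:flat} we get $rf_l'(r)=l\,(f_l(r)-f_{l-1}(r))$. Therefore
\[
\frac1t\sum_{i=1}^tF(y^{(i)})=\Big(1-\frac lt\Big)f_l(r)+\frac lt\,f_{l-1}(r)=f_l(r)+(c-r)f_l'(r).
\]
By \eqref{eq:gap}, $ru_{l-1}\leq1$. Lemma~\ref{lem:concave} shows that this tangent line lies above the graph of $f_l$ at $c$, so the last expression is at least $f_l(c)=F(y)$.
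\end{proof}

\subsection{Completing the proof}

\emph{Step 1: staying in the positivity region.} For $y\in[0,\infty)^t$, arrange the entries of $ty$ in uniformly random order as $X_1,\dots,X_t$. Let $\sigma_t(y)$ be the probability that $u_1X_1<U$ and that $(X_1,\dots,X_s)/s\in D_s$ for every $s\leq t$. We claim that
\begin{equation}\label{eq:survive}
\sigma_t(y)\geq F(y)\qquad\text{for }y\in D_t.
\end{equation}
For $t=1$, both sides equal $1-u_1y$. For $t\geq2$, conditioning on which entry comes last gives
\[
\sigma_t(y)=\frac1t\sum_{i=1}^t\sigma_{t-1}(y^{(i)})\geq\frac1t\sum_{i=1}^tF(y^{(i)})\geq F(y).
\]
The first inequality uses the induction hypothesis when $y^{(i)}\in D_{t-1}$, and Lemma~\ref{lem:step}(a) otherwise. The second is Lemma~\ref{lem:step}(b).

\medskip\noindent
\emph{Step 2: comparison with the Poisson process.} Let $n<\infty$. By exchangeability, we may condition on the unordered values. So let $X_1,\dots,X_n$ be a uniformly random ordering of a fixed vector $x$ with mean $m$. If $m=0$ there is nothing to prove. Assume for now that $u(y)\leq dy$ for all $y$, where $0<md<1$.

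For the particular boundary $y\mapsto y$, the polynomial is $H_0(v)=1-\sum_iv_i$, and $D_t$ is the unit simplex. Lemma~\ref{lem:reduce}(b) for that boundary says, after scaling, that a symmetric multi-affine function on $\{v\geq0:\sum_iv_i=m'\}$ attains its minimum at a flat vector. Returning to our $u$, every nonnegative $v$ with sum $m'\in(0,m]$ therefore satisfies
\[
F(v)\geq f_l(m'/l)\quad\text{for some }l\geq1.
\]
The right side is positive, since $l/m'>dl\geq u_l$. It follows that every nonnegative vector of length $t$ with sum at most $m$ belongs to $D_t$. In particular, $x/n\in D_n$, and $F(x/n)\geq f_l(m/l)$ for some $l$.

Lemma~\ref{lem:step}(b), applied to $\frac m{l+1}\one_{l+1}$, shows that $f_l(m/l)$ is nonincreasing in $l$. By Lemma~\ref{lem:limit}, $F(x/n)\geq1-\Psi_u(m)$. Moreover, Lemma~\ref{lem:inside} shows that $R_t\leq1$ whenever $(X_1,\dots,X_t)/t\in D_t$. With \eqref{eq:survive}, we conclude that
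\begin{equation}\label{eq:strict}
P\big(u_1X_1\geq U\ \text{ or }\ \exists t\leq n:\ R_t>1\big)\leq\Psi_u(m).
\end{equation}

\medskip\noindent
\emph{Step 3: removing the extra assumptions.} Let $u$ now be arbitrary, with $n<\infty$ and $m>0$ as before. The event in \eqref{eq:main} involves $u$ only on $[0,n]$. Let $d$ be the left derivative of $u$ at $n$. Let $\tilde u\leq u$ agree with $u$ on $[0,n]$ and continue linearly with slope $d$. If $d=0$, the event has probability zero. If $md\geq1$, then $\Psi_u(m)\geq\Psi_{\tilde u}(m)=1$, because $\liminf_j(\Gamma_j-j)=-\infty$ almost surely.

If $0<md<1$, apply \eqref{eq:strict} to $u^\epsilon(y)=(1+\epsilon)\tilde u(y)+\epsilon y$ for small $\epsilon>0$. Its statistic is at least $(1+\epsilon)R_t$, so the event in \eqref{eq:main} has probability at most $\Psi_{u^\epsilon}(m)$. By \eqref{eq:chernoff}, this tends to $\Psi_{\tilde u}(m)\leq\Psi_u(m)$ as $\epsilon\downarrow0$. This proves \eqref{eq:main} for finite $n$.

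Finally, let $n=\infty$. Let $A_N$ be the event in \eqref{eq:main} with $t$ restricted to $t\leq N$, and let $\tilde u$ be the linear continuation of $u$ beyond $N$, with slope $d$. We may assume $d>0$. The finite case gives $P(A_N)\leq\EE[\Psi_{\tilde u}(\bar X_{n'})]$ for all finite $n'\geq N$. The function $\Psi_{\tilde u}$ equals one on $[1/d,\infty)$, and it is continuous on $[0,1/d)$ by \eqref{eq:chernoff}. Hence it is upper semicontinuous, and the reverse Fatou lemma gives
\[
P(A_N)\leq\EE[\Psi_{\tilde u}(\bar X)]\leq\EE[\Psi_u(\bar X)].
\]
Letting $N\to\infty$ completes the proof of Theorem~\ref{thm:main}.\qed

\section{Trimmed running averages}\label{sec:trim}

\subsection{Tail bounds (Theorem~\ref{thm:trim})}

For $u(y)=a(y-k)_+$, the identity $R_t=aS_t^{(k)}/t$ is immediate from the definitions. If $0<am<1$, then Lemmas~\ref{lem:limit} and~\ref{lem:line}(b) give
\[
\Psi_u(m)=\lim_{l\to\infty}\sum_{j\geq1}w_j\frac{(l)_j}{l^j}(am)^j=\psi_k(am).
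\]
If $am\geq1$, both sides equal one, as in Step 3 above, and if $m=0$ both vanish. So \eqref{eq:trim} and its sharpness follow from Theorem~\ref{thm:main}.

The first bound in \eqref{eq:tails} holds because $\nu_k\geq\lfloor k\rfloor+1$. For the second, let $\gamma=2(1-m)$. The inequality $x\coth x\geq1$ gives $\gamma/(e^\gamma-1)\geq1-\gamma/2=m$, that is, $m\,\EE[e^{\gamma V_1}]\leq1$. Thus $m^je^{\gamma V_j}$ is a nonnegative supermartingale. Stopping it at $\nu_k$ gives $e^{\gamma k}\,\EE[m^{\nu_k}]\leq1$.\qed

\subsection{The expected supremum (Theorem~\ref{thm:strong})}

Let $M=\sup_{t\leq n}S_t^{(k)}/t$. For $m>0$,
\begin{equation}\label{eq:integral}
\int_0^\infty\psi_k(m/\lambda)\,d\lambda=m\Big(1+\EE\Big[\frac1{\nu_k-1}\Big]\Big).
\end{equation}
For $k\geq1$ this equals $C_km$, so integrating \eqref{eq:trim} gives $\EE[M]\leq C_k\EE[X_1]$.

We next replace $t$ by $t-1$. By conditioning and monotone convergence, it suffices to treat a random ordering of $n<\infty$ fixed numbers with mean $m$. Insert $N-n$ zeros at uniformly random positions, and let $T_1<\dots<T_n$ be the new positions of the original entries. The longer sequence is exchangeable with mean $nm/N$, and its trimmed sum at time $T_t$ is $S_t^{(k)}$. The positions are independent of the original ordering. Jensen's inequality and the bound just proved therefore yield
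\[
\EE\Big[\max_{2\leq t\leq n}S_t^{(k)}\,\EE[N/T_t]\Big]\leq N\,\EE\Big[\max_{t\leq n}\frac{S_t^{(k)}}{T_t}\Big]\leq C_k\,nm.
\]
As $N\to\infty$, $T_t/N$ converges in law to $U_{t:n}$. Hence $\liminf_N\EE[N/T_t]\geq\EE[1/U_{t:n}]=n/(t-1)$, and \eqref{eq:strong} follows.

For the i.i.d.\ laws in Theorem~\ref{thm:main} with $m=1$, we have $\liminf_KP(M\geq\lambda)\geq\psi_k(1/\lambda)$ for every $\lambda>0$. By Fatou's lemma, $\liminf_K\EE[M]$ is at least the right side of \eqref{eq:integral}. This proves that $C_k$ is optimal. For $k<1$ that right side is infinite, since $P(\nu_k=1)=1-k>0$.

Since $P(V_j\leq1)=1/j!$, we have $P(\nu_1=j)=(j-1)/j!$, and so $C_1=\sum_{j\geq2}1/(j-1)!=e-1$. The remaining claims follow from $\nu_k-1\geq\lfloor k\rfloor$, the almost sure limit $\nu_k/k\to2$, and bounded convergence.\qed

\section{Statistical applications}\label{sec:apps}

\subsection{E-values from a data-dependent number of sample splits}

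An e-value is a nonnegative statistic whose expectation is at most one under the null hypothesis. Repeated sample splitting, as in universal inference \citep{WRB}, produces exchangeable e-values. \citet{RM} note that the EMI lets a \emph{test} use an adaptively chosen number of splits, while their average is an \emph{e-value} for a number fixed in advance. Trimming removes this restriction.

\begin{proposition}
Let $X_1,X_2,\dots$ be an infinite sequence of exchangeable e-values, and let $k\geq1$. Then
\[
E^*=\frac1{C_k}\sup_{t\geq2}\frac{S_t^{(k)}}{t-1}
\]
is an e-value. So is $S_T^{(k)}/(C_k(T-1))$ for an arbitrary finite random index $T\geq2$. Moreover, under any exchangeable law with $\EE[X_1]<\infty$, we have $E^*\geq\bar X/C_k$ almost surely.
\end{proposition}

The first two claims are Theorem~\ref{thm:strong}. The last holds because $\max_{i\leq t}X_i/t\to0$ almost surely, by the Borel--Cantelli lemma. Thus reporting the most favorable number of splits costs at most a factor $C_k\leq1+1/\lfloor k\rfloor$ relative to the fully derandomized average $\bar X$.

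\subsection{Confidence sequences without a known upper bound}

\begin{proposition}\label{prop:cs}
Let the $X_i$ be nonnegative, and either i.i.d.\ with mean $\mu>0$ or sampled without replacement from a finite population with mean $\mu>0$. Let $g:[0,\infty)\to[0,\infty)$ be continuous, concave, strictly increasing and unbounded. If $N(\cdot)$ is a Poisson process of rate one, then
\begin{equation}\label{eq:cs}
P\Big(\exists t,\ \exists c>0:\ \sum_{i=1}^t\min(X_i,c)\geq c\,g(t\mu/c)\Big)\leq P\big(\exists s>0:\ N(s)\geq g(s)\big).
\end{equation}
Also, for any $u$ as in Theorem~\ref{thm:main}, the bound $P(\forall t:R_t<\mu)\geq1-\alpha$ holds for all such sampling models if and only if $\Psi_u(1)\leq\alpha$.
\end{proposition}

For \eqref{eq:cs}, apply Theorem~\ref{thm:main} to $X_i/\mu$, with $u$ equal to $g^{-1}$ on $[g(0),\infty)$ and to zero below $g(0)$. The event on the left implies that $R_t\geq\mu$ for some $t$, and the right side is $\Psi_u(1)$. The second claim follows from the same scaling and the sharpness part of the theorem.

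One may take $c=\max_{i\leq t}X_i$ in \eqref{eq:cs}, so that no observation is truncated. Every such concave Poisson boundary thus remains valid, at the same level, when a known bound on the data is replaced by the observed maximum. For example, let $\rho$ be a probability measure on $(0,1]$, let $0<\alpha<1$, and define $g(s)$ by $\int\exp\{\lambda g(s)-(e^\lambda-1)s\}\,\rho(d\lambda)=1/\alpha$. This is a mixture boundary of the kind studied by \citet{Howard}. It is concave, since the region below it is a sublevel set of a convex function. By Ville's inequality, $N$ crosses it with probability at most $\alpha$. Hence
\[
P\left(\exists t,\ \exists c>0:\ \int\exp\Big\{\lambda\sum_{i=1}^t\min\Big(\frac{X_i}c,1\Big)-(e^\lambda-1)\frac{t\mu}c\Big\}\,\rho(d\lambda)\geq\frac1\alpha\right)\leq\alpha.
\]
For i.i.d.\ data and one fixed $c$, this is Ville's inequality for a supermartingale. Theorem~\ref{thm:main} shows that optimizing over $c$ costs nothing.

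\section{Discussion}\label{sec:disc}

\subsection{Exchangeability and convexity are needed}

The EMI holds for all stationary sequences, but Theorem~\ref{thm:main} does not. Consider the periodic sequence of $B$ ones followed by $3B$ zeros, started at a uniformly random phase, so that $\bar X=1/4$. As $B\to\infty$, the probability that $S_2^{(1)}/2\geq1/2$ tends to $1/4$. This exceeds the bound $\psi_1(1/2)\approx0.176$ of \eqref{eq:trim}.

Convexity cannot simply be dropped either. If $u(y)=\min(y,1)$ and every $X_i$ equals one, then $R_1=1$, whereas $\Psi_u(1)=1-1/e$.

\subsection{What sharpness means here}

The function $\Psi_u$ and the constants $C_k$ are optimal among bounds that do not depend on $n$. We have not determined the best bounds for each finite $n$.

For linear $u$, the event in \eqref{eq:main} is exactly that of the EUMI; the gains come from nonlinear $u$. The exponential tail bounds also require some control of $\bar X$, as in the two sampling models of Proposition~\ref{prop:cs}. This is unavoidable: if all the $X_i$ equal one random variable, a fixed amount of trimming has no effect in the limit. Theorem~\ref{thm:strong} needs no such control and involves only $\EE[X_1]$.

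\section{Summary}

The exchangeable and randomized Markov inequalities compare partial sums with a straight line through the origin. We showed that the line can be replaced by any concave boundary, with the truncation level chosen in hindsight, and that the Poisson process gives the exact worst case. For trimmed averages, this yields exponential tail bounds and an integrable running maximum from a first moment alone.

\appendix

\section{Proof of the factorization (Lemma~\ref{lem:line}(a))}\label{app:line}

For $j\geq0$, put
\[
b_j=P(V_j\leq k),\qquad\gamma_j=\EE\big[(s+k-V_j)^{-j-1}\,1\{V_j\leq k\}\big],
\]
and let $b_{-1}=\gamma_{-1}=0$. Then $b_0=1$ and $w_j=b_{j-1}-b_j$ for $j\geq1$. Define
\[
G(l,s)=\sum_{j=0}^l(l)_j\gamma_j.
\]
This is nondecreasing in $l$, and it is at least $\gamma_0=1/(s+k)>0$. Using $(s+k-l)(l)_j=(s+k-j)(l)_j-(l)_{j+1}$, we obtain
\[
(s+k-l)\,G(l,s)=\sum_{j=0}^l(l)_j\big[(s+k-j)\gamma_j-\gamma_{j-1}\big].
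\]
On the other hand, $H_k(s^{-1}\one_l)=\sum_{j=0}^l(l)_j(b_j-b_{j-1})s^{-j}$. It therefore suffices to show that
\begin{equation}\label{eq:rec}
s^j\big[(s+k-j)\gamma_j-\gamma_{j-1}\big]=b_j-b_{j-1}.
\end{equation}
For $j=0$ both sides equal one.

Let $j\geq1$. If $h^{(j-1)}$ is locally absolutely continuous, then integrating one uniform variable at a time gives
\[
\EE\big[h^{(j)}(k-V_j)\big]=\sum_{i=0}^j(-1)^i\binom ji\,h(k-i).
\]
Apply this to $h(z)=z_+^j$ and to $h(z)=z_+^j/(s+z_+)$. Their $j$-th derivatives vanish for $z<0$, and for $z>0$ they equal $j!$ and $j!\,s^j(s+z)^{-j-1}$, respectively. With $z_i=k-i$, we get
\[
b_j=\sum_{0\leq i\leq k}\frac{(-1)^iz_i^j}{i!\,(j-i)!},\qquad
s^j\gamma_j=\sum_{0\leq i\leq k}\frac{(-1)^iz_i^j}{i!\,(j-i)!\,(s+z_i)}.
\]
Here $1/r!=0$ for negative integers $r$, and $0^0=1$; with these conventions the formulas also hold for $j=0$. Substitute them into \eqref{eq:rec}. The terms with $i>j$ vanish. For $i\leq j$, after taking out the common factor $(-1)^iz_i^{j-1}/(i!\,(j-i)!)$, the $i$-th terms of the two sides are
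\[
\frac{(s+k-j)z_i-s(j-i)}{s+z_i}\qquad\text{and}\qquad z_i-(j-i).
\]
These agree, because $k-j=z_i-(j-i)$.\qed

\section{Proof of the concavity property (Lemma~\ref{lem:concave})}\label{app:concave}

We have $f_1(r)=1-u_1r$. For $l\geq2$, differentiating \eqref{eq:flat} gives $f_l''(r)=l!\,r^{l-2}K_l(1/r)$, where
\[
K_l(s)=l(l-1)p_l(s)-2(l-1)s\,p_{l-1}(s)+s^2p_{l-2}(s).
\]
We must show that $K_l\leq0$ on $[u_{l-1},\infty)$. Direct differentiation gives $K_l'=K_{l-1}$, with $K_1=0$. By induction on $l$, it is thus enough to prove that for every $l\geq1$,
\begin{equation}\label{eq:end}
K_{l+1}(u_l)=l(l+1)\,p_{l+1}(u_l)+u_l^2\,p_{l-1}(u_l)\leq0.
\end{equation}

Fix $l$, and compare $u$ with the line through $(l,u_l)$ and $(l+1,u_{l+1})$. Let $d=u_{l+1}-u_l>0$, $k=l-u_l/d$ and $\tilde u_j=d(j-k)_+$. By convexity, $k\geq0$ and $\tilde u_j\leq u_j$ for all integers $j\geq0$, with equality for $j=l$ and $j=l+1$. Mark with a tilde the objects built from $\tilde u$. By Lemma~\ref{lem:line}(b),
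\[
\tilde f_{l+1}(r)=1-\sum_{j\geq1}w_j\,(l+1)_j\,(dr)^j.
\]
This is concave for all $r>0$, so $\tilde K_{l+1}(u_l)\leq0$.

Next, the ratio $\rho_j=p_j/\tilde p_j$ is nondecreasing on $(u_j,\infty)$. This is trivial for $j=0$. If it holds for $j-1$, then for $s>u_j$,
\[
p_j(s)=\int_{u_j}^s\rho_{j-1}\,\tilde p_{j-1}\leq\rho_{j-1}(s)\int_{\tilde u_j}^s\tilde p_{j-1}=\rho_{j-1}(s)\,\tilde p_j(s),
\]
where we used $\tilde u_j\leq u_j$ and the positivity of $\tilde p_{j-1}$ on $(\tilde u_j,\infty)$. Hence $\rho_j'=\tilde p_{j-1}(\rho_{j-1}-\rho_j)/\tilde p_j\geq0$.

Put $\kappa=\rho_{l-1}(u_l)$, which is positive since $u_l>u_{l-1}$. Then $p_{l-1}\geq\kappa\,\tilde p_{l-1}$ on $[u_l,\infty)$. Integrating from $u_l=\tilde u_l$ gives $p_l\geq\kappa\,\tilde p_l$ on the same interval. Since $u_{l+1}=\tilde u_{l+1}$,
\[
p_{l+1}(u_l)=-\int_{u_l}^{u_{l+1}}p_l\leq\kappa\,\tilde p_{l+1}(u_l).
\]
Together with $p_{l-1}(u_l)=\kappa\,\tilde p_{l-1}(u_l)$, this gives $K_{l+1}(u_l)\leq\kappa\,\tilde K_{l+1}(u_l)\leq0$, which is \eqref{eq:end}.\qed

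\end{document}
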